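\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FOS}{\mathsf{FOS}_q}
\newcommand{\ModL}{\mathsf{Mod}_q\mathsf{L}}
\newcommand{\slv}{\mathsf{slv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Solvability quantifiers on random graphs and definable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We settle the convergence problem on random graphs for first-order logic
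  with a quantifier for the solvability of linear systems modulo a prime $q$.
  Two special cases were known to behave periodically: counting modulo $q$ on
  random graphs (Kolaitis and Kopparty), and arbitrary linear systems on
  unstructured sets (Ajtai). We show that they have no common generalisation.
  Although the logic cannot compare cardinalities, one of its formulas defines
  a linear order on $G(n,p)$ with high probability whenever
  $\min(p,1-p)\gg\log^3n/n$. Hence the logic captures $\ModL$ on almost all
  graphs, and its convergence law fails along every arithmetic progression.
  The proof rests on a description, by linear equations, of the coordinatewise
  product in a canonical basis of a cyclic subspace.
\end{abstract}

\section{Introduction}

The zero-one law of Glebski\u{\i} et al.\ \cite{GKLT} and Fagin \cite{Fagin}
says that, for constant $p$, a first-order property of the random graph
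$G(n,p)$ has probability tending to $0$ or to $1$. Shelah and Spencer
\cite{SS} proved the same for $p=n^{-\alpha}$ with $\alpha$ irrational. Since
few of the properties studied in graph theory are first-order, one would like
to know which of them can be added to the logic without destroying such laws.

This problem goes back to Blass and Harary \cite{BH}. It was studied for
Lindstr\"om quantifiers by Dawar and Gr\"adel \cite{DG} and by Haber and
Shelah \cite{HS}. Connectivity and $k$-colourability preserve the zero-one
law, whereas Hamiltonicity allows one to interpret a segment of arithmetic.
Haber and Shelah ask for the behaviour of further properties, both for
constant $p$ and for $p=n^{-\alpha}$ \cite[Section~1.5]{HS}.

We answer this question for the solvability of linear systems over a prime
field $\F_q$. This is the standard example of a polynomial-time problem that
escapes fixed-point logic with counting, and quantifiers for it have been
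studied for that reason \cite{DGHL,DGHKP,GP}. The resulting extension of
first-order logic is denoted by $\FOS$. As far as we know, its asymptotic
behaviour had not been determined, even for $q=2$ and $p=1/2$.

Section~\ref{sub:laws} describes the closest earlier results and
Section~\ref{sub:walks} the idea of the proof. Our results are summarised in
Section~\ref{sub:contributions}.

\subsection{Limit laws and modular counting}\label{sub:laws}

A logic that counts modulo $q$ can test the residue of $n$. The most one can
expect of it is therefore a \emph{modular convergence law}: the probability of
each sentence should converge on every residue class to a suitable modulus.
Kolaitis and Kopparty \cite{KK} proved such a law, for constant $p$, for
first-order logic with counting modulo a prime $q$. That logic is a fragment
of $\FOS$. In another direction, Ajtai \cite{Ajtai} showed that the
solvability over $\F_q$ of a uniformly defined symmetric system, with unknowns
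indexed by tuples from a bare $n$-element set, is eventually periodic in $n$.
Both theorems point towards a modular convergence law for $\FOS$.

Two general reasons for the failure of such laws are known. Hella, Kolaitis
and Luosto \cite{HKL} showed that parity together with \emph{fixed points}
defines an order on almost all graphs. Haber, Hershko, Mirabi and Shelah
\cite{HHMS} showed that the \emph{equicardinality} quantifier interprets a
segment of arithmetic, and they note that this accounts for all previously
known Lindstr\"om extensions with that property. Neither result applies here.
The logic $\FOS$ cannot simulate fixed points unless $\mathsf P=\ModL$. Nor
can it count: it is strictly weaker than the corresponding logic with rank
operators \cite{GP}, and we shall check that it does not express
equicardinality.

\subsection{Walks and cyclic subspaces}\label{sub:walks}

Let $A$ be the adjacency matrix of a graph and $e_z$ the characteristic vector
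of a vertex $z$. The entry of $A^je_z$ at $x$ is the number of walks of length
$j$ from $z$ to $x$. Over the integers, walk counts are a familiar means of
telling vertices apart \cite{Godsil,OT,VZ}. For walk matrices of random graphs
modulo primes, see \cite{VW}. We shall show that in a random graph the
residues modulo $q$ already separate all vertices.

One would then like to order the vertices lexicographically. The difficulty is
that a formula of $\FOS$ has no access to the index $j$: there are no numbers
and no recursion with which to look for the first difference between two
sequences. We replace the vectors $A^je_z$ by the Horner basis
$h_0,h_1,\dots$ of their span, on which $A$ acts as a shift modulo $e_z$. The
product given by $h_i*h_i=h_i$ and $h_i*h_j=0$ for $i\ne j$ turns out to be,
up to a scalar, the only bilinear map compatible with this shift.
Compatibility is a linear condition that does not mention the basis. It is
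thus available to the logic, and from it we recover the lexicographic order.

\subsection{Contributions}\label{sub:contributions}

Section~\ref{sec:order} is deterministic. It constructs a formula which, in
every rooted graph, orders the vertices up to equality of their walk counts
modulo $q$. In Section~\ref{sec:random} we prove that these counts separate
the vertices of a random graph. The two are combined in our main result,
Theorem~\ref{thm:main}: \emph{one formula of $\FOS$, without parameters,
defines a linear order on $G(n,p)$ with high probability whenever
$n\min(p,1-p)/\log^3n\to\infty$.} This covers every constant $p\in(0,1)$ and
every $p=n^{-\alpha}$ with $0<\alpha<1$. The rest of
Section~\ref{sec:laws} draws the consequences. The logic captures $\ModL$
almost everywhere and interprets arithmetic up to $n$, and its almost sure
theory is undecidable. Modular convergence fails already for a single linear
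system with quantifier-free coefficients.

\section{Preliminaries}

Throughout, $q$ is a fixed prime and $\F=\F_q$. Structures are finite and have
at least two elements, and their universe is denoted by $V$. Graphs are simple
and undirected. Each space $\F^I$ carries the form
$\ip uw=\sum_iu_iw_i$. This form is non-degenerate, so $W^{\perp\perp}=W$ for
every subspace $W$. We identify $\F^I\otimes\F^J$ with $\F^{I\times J}$, so
that $u\otimes w$ is the matrix $uw\tr$.

\subsection{Solvability logic}

The logic $\FOS$ \cite{DGHKP,GP} extends first-order logic by the following
rule. If $\varphi(\bar x,\bar y,\bar z)$ is a formula, then
$\slv\,\bar x,\bar y.\,\varphi$ is a formula with free variables $\bar z$. For
given values of $\bar z$, let $M_\varphi$ be the matrix whose entry at
$(\bar x,\bar y)$ is $1$ if $\varphi$ holds and $0$ otherwise. The new formula
holds when $M_\varphi u=\one$ has a solution over $\F$, where $\one$ is the
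all-ones vector. There is no number sort and no built-in order.

It is convenient to allow more general systems. An \emph{index set} is a fixed
finite disjoint union of powers of $V$. A vector or matrix over index sets is
\emph{definable} if, for each $c\in\F$, the positions of the entries equal to
$c$ are given by formulas of $\FOS$. Parameters are allowed, but the formulas
must not depend on the structure.

For definable $M$ and $b$, the solvability of $Mu=b$ is expressible, cf.\
\cite[Lemma~4.1]{DGHKP}. Indeed, an unknown forced to equal $1$ allows us to
make all other equations homogeneous. A term $cu$ can be replaced by a sum of
$c$ copies $u^{(i)}$ of $u$, tied to $u$ by equations $u+u^-=0$ and
$u^{(i)}+u^-=0$. Adding a second unknown forced to equal $1$ to each
homogeneous equation gives the right-hand side $\one$. Finally, an index set
is the image of a power of $V$ under a map that selects the summand by an
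equality pattern, and repeating rows or columns does not affect solvability.

We shall use the following normal form only in Section~\ref{sec:laws}.

\begin{theorem}[Dawar, Gr\"adel, Holm, Kopczy\'nski and Pakusa \cite{DGHKP}]
  \label{thm:normal}
  Every formula of $\FOS$ is equivalent to one of the form
  $\slv\,\bar x,\bar y.\,\alpha$ with $\alpha$ quantifier-free.
\end{theorem}

\begin{remark}
  In the terminology of \cite{HS}, $\FOS$ is the extension of first-order
  logic, in the tuple sense, by one graph property: that $\one$ lies in the
  image of the adjacency matrix over $\F$. For $q=2$ this says that some set
  of vertices meets every neighbourhood in an odd number of points. To reduce
  $Mu=\one$ to this property, add a new unknown and an equation saying that
  the sum of all unknowns is $1$. Solvability is unchanged, and the transposed
  system with right-hand side $\one$ is now solvable. So the bipartite graph
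  of the enlarged matrix has the property exactly when $Mu=\one$ is solvable.
\end{remark}

\subsection{Definable subspaces}

Most of the subspaces we meet come without a definable basis. We handle them
through the equations they satisfy.

\begin{definition}
  A subspace $W\subseteq\F^I$ is \emph{definable} if
  $W=\{u\mid Mu\in\im N\}$ for definable matrices $M$ and $N$.
\end{definition}

For subspaces $\mathcal T\subseteq\F^{I\times J}$ and $W\subseteq\F^J$, write
$\mathcal TW$ for the span of the vectors $Tw$ with $T\in\mathcal T$ and
$w\in W$.

\begin{lemma}\label{lem:closure}
  \begin{enumerate}
  \item The space $\F^I$ and the span of a definable vector are definable.
    Definable subspaces are closed under sums and intersections, and under
    images and preimages by definable matrices.
  \item If $W$, $W'$ and $\mathcal T$ are definable, then so are $W^\perp$,
    $W\otimes W'$ and $\mathcal TW$.
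  \item Membership of a definable vector in a definable subspace is
    expressible. If $b$, $W$ and $W'$ are definable and $W\cap(b+W')$ has
    exactly one element, then that element is definable.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each space in item 1 is described by homogeneous linear equations in which
  some unknowns are existentially quantified.

  For item 2, let $W=\{u\mid Mu\in\im N\}$. Then
  $W^\perp=M\tr(\ker N\tr)$, and
  \[
    W\otimes\F^J=\{T\mid (M\otimes1)T\in\im(N\otimes1)\}.
  \]
  For $W'\subseteq\F^J$ we have
  $W\otimes W'=(W\otimes\F^J)\cap(\F^I\otimes W')$. The space $\mathcal TW$ is
  the image of $\mathcal T\otimes W$ under the contraction
  $T\otimes w\mapsto Tw$, whose matrix is defined by equalities.

  The first assertion of item 3 is a solvability statement. For the second,
  the element has entry $c$ at position $i$ exactly when the system $u\in W$,
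  $u-b\in W'$, $u_i=c$ is solvable.
\end{proof}

\subsection{Ordered structures}

A problem is in $\ModL$ if there is a nondeterministic logspace machine whose
number of accepting paths is non-zero modulo $q$ precisely on the positive
instances. In particular, $\ModL$ contains deterministic logspace. The next
fact is known \cite{DGHL,DGHKP}, and we recall why it holds.

\begin{proposition}\label{prop:ordered}
  Every query definable in $\FOS$ is in $\ModL$. On linearly ordered
  structures the converse holds, and the formula can be computed from a
  machine and its space bound.
\end{proposition}
\begin{proof}
  Solvability over $\F$ is in $\ModL$ \cite{BDHM}, and this class is closed
  under oracle calls to itself \cite{HRV}. This gives the first assertion.

  For the second, let $f$ be a definable partial function on tuples, and make
  it undefined at a tuple $t$. Iterating $f$ leads from $s$ to $t$ if and only
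  if $e_s-e_t$ lies in the span of the vectors $e_a-e_{f(a)}$. Thus
  deterministic transitive closure is expressible, and by Immerman's theorem
  \cite{Immerman} so is every logspace query on ordered structures. In
  particular, we can define the matrix $N$ of the acyclic configuration graph
  of a clocked logspace machine, and the characteristic vector $b$ of its
  accepting final configurations. The unique solution of $u=Nu+b$ counts the
  accepting paths from each configuration modulo $q$.
\end{proof}

\section{Ordering vertices by their walk counts}\label{sec:order}

In this section we fix a graph with adjacency matrix $A$ over $\F$, and a
vertex $z$ which serves as a parameter. For a square matrix $M$ and a vector
$u$, write $K(M,u)=\spn\{M^ju\mid j\ge0\}$. We set
\[
  v=e_z,\qquad K=K(A,v),\qquad d=\dim K\ge1 .
\]
We say that $z$ \emph{separates} $x$ and $y$ if $e_x-e_y\notin K^\perp$.
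Equivalently, for some $j$ the numbers of walks of length $j$ from $z$ to $x$
and from $z$ to $y$ differ modulo $q$. We first define $K$, then a canonical
complement of $\F v$ in $K$, and finally the order. Lemma~\ref{lem:closure}
will be used without further mention.

\subsection{The cyclic subspace}

The space $K$ is given as a least fixed point. To avoid the recursion we use
an observation of Halmos \cite{Halmos}: an invariant subspace of a matrix is
the kernel of a matrix commuting with it.

\begin{lemma}\label{lem:cyclic}
  The subspace $K$ is definable.
\end{lemma}
\begin{proof}
  The space $\mathcal X=\{X\in\F^{V\times V}\mid XA=AX,\ Xv=0\}$ is definable,
  and its elements vanish on $K$. Regard $\F^V$ as an $\F[t]$-module, with $t$
  acting as $A$. A square matrix is similar to its transpose, so every
  finite-dimensional $\F[t]$-module is isomorphic to its dual. Since the dual
  of $\F^V/K$ embeds in the dual of $\F^V$, the module $\F^V/K$ embeds in
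  $\F^V$. The composite $\F^V\to\F^V/K\to\F^V$ is an element of $\mathcal X$
  with kernel exactly $K$. Hence $K^\perp$ is spanned by the rows of the
  matrices in $\mathcal X$, that is, $K=(\mathcal X\tr\F^V)^\perp$.
\end{proof}

\subsection{The Horner basis and its product}

Let $f(t)=t^d+c_1t^{d-1}+\dots+c_d$ be the monic polynomial of least degree
with $f(A)v=0$. Put
\[
  h_0=v,\qquad h_{j+1}=Ah_j+c_{j+1}v\quad(0\le j<d).
\]
Then $h_0,\dots,h_{d-1}$ is a basis of $K$, we have $h_d=f(A)v=0$, and
\begin{equation}\label{eq:shift}
  Ah_j\equiv h_{j+1}\pmod{\F v}\qquad(0\le j<d).
\end{equation}
Let $*$ be the bilinear product on $K$ with $h_i*h_i=h_i$, and $h_i*h_j=0$ for
$i\ne j$. The next lemma describes it without reference to the basis.

\begin{lemma}\label{lem:product}
  A bilinear map $m\colon K\times K\to K$ is a scalar multiple of $*$ if and
  only if, for all $u,u'\in K$,
  \begin{equation}\label{eq:product}
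    m(v,u)\in\F v,\qquad m(u,v)\in\F v,\qquad m(Au,Au')-Am(u,u')\in\F v .
  \end{equation}
\end{lemma}
\begin{proof}
  The product $*$ satisfies \eqref{eq:product} by \eqref{eq:shift}.
  Conversely, suppose that $m$ does, and write
  $m(h_i,h_j)=\sum_{k<d}m_{ij}^kh_k$ for $0\le i,j\le d$. The first two
  conditions, and the equality $h_d=0$, give respectively
  \begin{equation}\label{eq:boundary}
    m_{ij}^k=0\ \text{ if }\min(i,j)=0\text{ and }k\ge1,
    \qquad
    m_{ij}^k=0\ \text{ if }\max(i,j)=d .
  \end{equation}
  The first two conditions also give
  $m(Ah_i,Ah_j)\equiv m(h_{i+1},h_{j+1})$ modulo $\F v$. The third therefore
  says that
  \begin{equation}\label{eq:diagonal}
    m_{i+1,j+1}^{k+1}=m_{ij}^k\qquad(0\le i,j\le d-1,\ \ 0\le k\le d-2).
  \end{equation}
  Let $i,j,k<d$. If $\min(i,j)<k$, use \eqref{eq:diagonal} to lower all three
  indices by $\min(i,j)$. The upper index stays positive, so $m_{ij}^k=0$ by
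  \eqref{eq:boundary}. If $\max(i,j)>k$, raise all three indices by
  $d-\max(i,j)$. The upper index stays below $d$, and again $m_{ij}^k=0$. Only
  the coefficients with $i=j=k$ remain, and these are equal by
  \eqref{eq:diagonal}.
\end{proof}

\begin{proposition}\label{prop:complement}
  The subspace $K^+=\spn\{h_1,\dots,h_{d-1}\}$ is definable.
\end{proposition}
\begin{proof}
  Identify a bilinear map $m\colon\F^V\times\F^V\to\F^V$ with the element of
  $\F^{V^3}$ determined by $\ip m{u\otimes u'\otimes w}=\ip{m(u,u')}w$.
  Consider the definable subspace
  \begin{align*}
    R={}&K\otimes K\otimes K^\perp\ +\ \F v\otimes K\otimes v^\perp
          \ +\ K\otimes\F v\otimes v^\perp\\
        &+\ (A\otimes A\otimes1-1\otimes1\otimes A\tr)
           (K\otimes K\otimes v^\perp).
  \end{align*}
  Orthogonality of $m$ to the first summand means that $m$ maps $K\times K$
  into $K$. Orthogonality to the other three is \eqref{eq:product}. By
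  Lemma~\ref{lem:product}, $R^\perp$ consists of all bilinear extensions of
  scalar multiples of $*$.

  Let $u=\sum_ja_jh_j\in K$. If $m$ extends $c$ times the product $*$, then
  $\ip m{v\otimes u\otimes v}=ca_0\ip vv=ca_0$. Since $R=R^{\perp\perp}$, we
  conclude that $K^+=\{u\in K\mid v\otimes u\otimes v\in R\}$.
\end{proof}

\subsection{The lexicographic order}

With $K^+$ at hand we can describe triangular Toeplitz matrices in the Horner
basis. They will locate the first non-zero coordinate of a linear form. Put
\[
  g_j=h_0+\dots+h_j,\qquad T_k=\sum_{i=0}^{d-1-k}h_{i+k}\otimes h_i
  \qquad(0\le j,k<d).
\]

\begin{lemma}\label{lem:toeplitz}
  The vector $g_{d-1}$, the matrix $T_0$ and the subspace
  $\mathcal T^+=\spn\{T_1,\dots,T_{d-1}\}$ are definable.
\end{lemma}
\begin{proof}
  By \eqref{eq:shift}, a vector $u=\sum_ja_jh_j$ satisfies $Au-u\in\F v$
  exactly when all the $a_j$ are equal. So $g_{d-1}$ is the only such vector
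  in $v+K^+$. Next, consider the definable subspace
  \[
    \mathcal T=\{T\in K\otimes K\mid
       (A\otimes A)T-T\in\F v\otimes K+K\otimes\F v\}.
  \]
  By \eqref{eq:shift}, the tensor $\sum_{i,j}a_{ij}\,h_i\otimes h_j$ lies in
  $\mathcal T$ exactly when $a_{i+1,j+1}=a_{ij}$ for all $i,j\le d-2$, that
  is, when $a_{ij}$ depends only on $i-j$. Hence
  $\mathcal T^+=\mathcal T\cap(K^+\otimes K)$, and $T_0$ is the only element
  of $\mathcal T\cap(v\otimes v+K^+\otimes K^+)$.
\end{proof}

Order $\F$ by $0<1<\dots<q-1$. Write $x\prec_zy$ if the sequence
$(g_0(x),\dots,g_{d-1}(x))$ is lexicographically smaller than
$(g_0(y),\dots,g_{d-1}(y))$. We can now prove the main result of this section.

\begin{theorem}\label{thm:walkorder}
  One formula of $\FOS$ defines the relation $x\prec_zy$ in all graphs. If $z$
  separates every two distinct vertices, then $\prec_z$ is a linear order.
\end{theorem}
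\begin{proof}
  The $g_j$ form a basis of $K$. Thus $x$ and $y$ have different sequences if
  and only if $\delta=e_x-e_y$ lies outside $K^\perp$. This condition is
  expressible, and the second assertion follows as well.

  Assume that $\delta\notin K^\perp$, and let $\nu$ be least such that
  $\ip{h_\nu}\delta\ne0$. Then $\nu$ is also the first position at which the
  two sequences differ. It suffices to define $g_\nu$ from the parameters
  $x,y,z$, since $x\prec_zy$ is equivalent to $g_\nu(x)<g_\nu(y)$. We have
  \[
    T_k\delta=\sum_{i=\nu}^{d-1-k}\ip{h_i}\delta\,h_{i+k}.
  \]
  This vector is zero if $\nu+k\ge d$, and otherwise its lowest term is a
  non-zero multiple of $h_{\nu+k}$. Therefore
  \[
    U:=\mathcal T^+(\F\delta)=\spn\{h_j\mid \nu<j<d\}.
  \]
  Further, $T_0w=\sum_j\ip{h_j}wh_j$. As the $h_j$ are linearly independent,
  the values $\ip{h_j}w$ can be prescribed arbitrarily, whence
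  $T_0(U^\perp)=\spn\{h_j\mid j\le\nu\}$. Both subspaces are definable, and
  $g_\nu$ is the only element of $T_0(U^\perp)\cap(g_{d-1}+U)$.
\end{proof}

\section{Walk counts modulo $q$ in random graphs}\label{sec:random}

We now show that the hypothesis of Theorem~\ref{thm:walkorder} holds in a
random graph. If $z$ fails to separate $x$ and $y$, then its neighbourhood is
orthogonal to the cyclic subspace generated by $e_x-e_y$ in the rest of the
graph. We prove that this subspace has large dimension and contains many
vectors of large support, which makes orthogonality unlikely.

Throughout the section we write $\ell=\ln n$ and assume that $p\le1/2$ and
$np/\ell^3\to\infty$. We fix an integer $c\ge1$ and put
\[
  L=\lceil\log_2n\rceil,\qquad k=(c+3)L,\qquad D=k(L+1),\qquad
  w_0=\lceil k\ell/p\rceil .
\]
Thus $D=O(\ell^2)$ and $w_0=o(n/\ell)$. The letter $B$ denotes the adjacency
matrix of $G(n-1,p)$ over $\F$. The \emph{weight} of a vector is the size of
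its support.

\subsection{The dimension of a cyclic subspace}

We start with a standard estimate, going back to Odlyzko \cite{Odlyzko}.

\begin{lemma}\label{lem:odlyzko}
  Let $a$ be a random vector with independent entries, none of which takes any
  value with probability above $\theta$. If $M$ has rank $\rho$, then
  $\Pr[Ma=b]\le\theta^\rho$ for every $b$.
\end{lemma}
\begin{proof}
  Choose $\rho$ independent columns of $M$ and condition on the entries of $a$
  at the other positions. At most one choice of the remaining $\rho$ entries
  solves the system.
\end{proof}

\begin{lemma}\label{lem:dimension}
  For fixed distinct vertices $x,y$, we have $\dim K(B,e_x-e_y)>D$ with
  probability $1-n^{-\omega(1)}$.
\end{lemma}
\begin{proof}
  Let $C$ be obtained from $B$ by deleting the rows and columns of $x$ and
  $y$. Its order is $m=n-3$. Put $r=\lfloor m/(2D)\rfloor$, so that
  $pr/\ell\to\infty$.

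  We first bound the dimensions of eigenspaces of $C$. Fix $\lambda$ in an
  algebraic closure of $\F$, and suppose that the symmetric matrix
  $M=C-\lambda1$ has nullity at least $r$. Then there is a set $I$ of $r$
  indices, with complement $J$, such that the rows in $J$ span the row space.
  So $M_{IJ}=\Lambda M_{JJ}$ and $M_{II}=\Lambda M_{JI}$ for some $\Lambda$.
  For \emph{any} solution $\Lambda'$ of $M_{IJ}=\Lambda'M_{JJ}$, symmetry
  gives
  \[
    M_{II}=\Lambda M_{JJ}(\Lambda')\tr=M_{IJ}(\Lambda')\tr .
  \]
  Thus the $\binom r2$ adjacencies within $I$ are determined by the others.
  There are at most $q^D$ elements $\lambda$ of degree less than $D$ over
  $\F$. The probability that one of them gives nullity at least $r$ is
  therefore at most
  \[
    q^D\,n^r\,(1-p)^{\binom r2}=n^{-\omega(1)},
  \]
  because $pr^2\gg r\ell\gg\ell^2$. Assume that this does not happen.
  Factoring into linear terms, we see that for every non-zero $P\in\F[t]$ of
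  degree less than $D$, the matrix $P(C)$ has nullity at most $Dr\le m/2$.

  Let $\pi$ be the restriction of vectors to the index set of $C$. Put
  $a=\pi Be_x$, $b=\pi Be_y$ and $\delta=e_x-e_y$, and note that $a$, $b$ and
  $C$ are independent. We have $\pi\delta=0$ and
  $\pi Bu=C\pi u+u_xa+u_yb$ for all $u$. By induction, for $j\ge1$,
  \[
    \pi B^j\delta=P_j(C)a+Q_j(C)b,
  \]
  where $P_j$ is monic of degree $j-1$ and $Q_j$ has degree at most $j-1$.

  Suppose that $\dim K(B,\delta)\le D$. Then some $B^j\delta$ with
  $1\le j\le D$ is a linear combination of its predecessors. Applying $\pi$
  yields $P(C)a+Q(C)b=0$ for polynomials $P\ne0$ and $Q$ of degree less than
  $D$. There are at most $q^{2D}$ such pairs. Conditionally on $C$ and $b$,
  Lemma~\ref{lem:odlyzko} bounds the probability that one of them satisfies
  the equation by $q^{2D}(1-p)^{m/2}=n^{-\omega(1)}$.
\end{proof}

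\subsection{Separating all pairs of vertices}

In the next two proofs we sample edges in two rounds. Each pair of vertices
first becomes a \emph{candidate} with probability $2p$. Each candidate then
becomes an edge according to a fair coin.

\begin{lemma}\label{lem:weight}
  With probability $1-n^{-\omega(1)}$, for every non-zero vector $u$ one of
  $u,Bu,\dots,B^Lu$ has weight at least $w_0$.
\end{lemma}
\begin{proof}
  Fix $u$ of weight $w$, where $1\le w<w_0$. For the vertices $x$ outside its
  support, of which there are at least $n/2$, the entries $(Bu)_x$ are
  independent. If some candidate joins $x$ to the support of $u$, then the two
  outcomes of its coin give different values of $(Bu)_x$. Hence
  \[
    \Pr[(Bu)_x\ne0]\ge\tfrac12\bigl(1-(1-2p)^w\bigr)\ge\tfrac13\min(pw,1).
  \]
  The expected number of these entries that are non-zero is thus at least
  $\mu_w=\frac n6\min(pw,1)$. Uniformly in $w$,
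  \[
    \frac{\mu_w}{w\ell}\ge
    \frac16\min\Bigl(\frac{np}{\ell},\frac n{w_0\ell}\Bigr)\longrightarrow\infty .
  \]
  By the Chernoff bound, $Bu$ has weight less than $2w$ with probability at
  most $e^{-\mu_w/8}$. There are at most $(qn)^w$ vectors of weight $w$, and
  $\sum_{1\le w<w_0}(qn)^we^{-\mu_w/8}=n^{-\omega(1)}$. So, with the stated
  probability, $B$ at least doubles the weight of every vector of weight less
  than $w_0$. The lemma follows since $2^L\ge n\ge w_0$.
\end{proof}

\begin{theorem}\label{thm:separate}
  With probability $1-O(n^{-c})$, every vertex of $G(n,p)$ separates every two
  distinct vertices.
\end{theorem}
\begin{proof}
  Walks of length $0$ show that $z$ separates itself from any other vertex. It
  is therefore enough to fix distinct $x,y,z$ and to bound the probability of
  failure by $O(n^{-c-3})$.

  Let $B$ be the adjacency matrix of the graph without $z$, and let $a$ be the
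  characteristic vector of the neighbourhood of $z$. Put $\delta=e_x-e_y$ and
  $H=K(B,\delta)$. By induction, the restriction of $A^{j+1}e_z$ to
  $V\setminus\{z\}$ is $P_j(B)a$ for a monic polynomial $P_j$ of degree $j$.
  If $z$ does not separate $x$ and $y$, it follows that $\ip{B^ja}\delta=0$
  for all $j$. Since $B$ is symmetric, this means that $a\in H^\perp$.

  Condition on a matrix $B$ satisfying the conclusions of
  Lemmas~\ref{lem:dimension} and~\ref{lem:weight}. This does not affect the
  distribution of $a$. Every subspace $H_0\subseteq H$ of codimension at most
  $k$ contains a vector of weight at least $w_0$. Indeed,
  \[
    \{u\in H\mid B^ju\in H_0\text{ for }0\le j\le L\}
  \]
  has codimension at most $k(L+1)=D<\dim H$, and we may apply
  Lemma~\ref{lem:weight} to any of its non-zero elements. In particular, for
  each set $S_0$ of fewer than $k$ vertices we can fix a vector $u_{S_0}\in H$
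  of weight at least $w_0$ that vanishes on $S_0$.

  Let $S$ be the set of vertices joined to $z$ by a candidate, and let $\rho$
  be the dimension of the restriction of $H$ to $S$. If $\rho<k$, there is a
  set $S_0\subseteq S$ of size $\rho$ such that every vector of $H$ vanishing
  on $S_0$ vanishes on $S$. Then $S$ misses the support of $u_{S_0}$. A union
  bound over $S_0$ gives
  \[
    \Pr[\rho<k]\le n^k(1-2p)^{w_0}\le n^ke^{-2k\ell}=n^{-k}.
  \]
  Given $S$ with $\rho\ge k$, the entries of $a$ on $S$ are fair coins and the
  others are zero. By Lemma~\ref{lem:odlyzko}, $a\in H^\perp$ then has
  probability at most $2^{-k}\le n^{-c-3}$.
\end{proof}

\section{Consequences for limit laws}\label{sec:laws}

Call a sequence $p=p(n)$ \emph{admissible} if
$n\min(p,1-p)/\log^3n\to\infty$. We first remove the parameter $z$ from the
order and then derive the results announced in the introduction.

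\subsection{An order without parameters}

\begin{theorem}\label{thm:main}
  For every prime $q$ there is a formula $\lambda(x,y)$ of $\FOS$ such that,
  for every admissible $p$ and every constant $c$, the formula $\lambda$
  defines a linear order on $G(n,p)$ with probability $1-O(n^{-c})$.
\end{theorem}
\begin{proof}
  Assume first that $p\le1/2$. By Theorems~\ref{thm:walkorder}
  and~\ref{thm:separate}, we may assume that $\prec_z$ is a linear order for
  every $z$. An automorphism fixing a vertex $z$ preserves $\prec_z$, and so
  it is the identity. A permutation without fixed points fixes at most $n/2$
  unordered pairs. Adjacency is constant on an orbit of $s\ge2$ pairs with
  probability at most $(1-p)^{s-1}\le(1-p)^{s/2}$. The probability that some
  such permutation is an automorphism is therefore at most
  $n!\,(1-p)^{n(n-2)/4}=n^{-\omega(1)}$. Hence we may also assume that the
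  graph is rigid.

  Let $\sigma_z$ be the word obtained by reading the adjacency matrix, row by
  row, in the order $\prec_z$. Comparing $\sigma_z$ with $\sigma_{z'}$
  lexicographically is a logspace query on the graph expanded by $\prec_z$ and
  $\prec_{z'}$. It is thus expressible, by Proposition~\ref{prop:ordered}. If
  $\sigma_z=\sigma_{z'}$, then the isomorphism from $(V,\prec_z)$ to
  $(V,\prec_{z'})$ is an automorphism of the graph, so the two orders
  coincide. Consequently the formula
  \[
    \lambda_0(x,y)=\exists z\,\bigl(x\prec_zy\ \wedge\
      \forall z'\ \sigma_z\le\sigma_{z'}\bigr)
  \]
  defines a linear order.

  For $p>1/2$ the same argument applies to the complement of the graph. Being
  a linear order is a first-order condition. So we can take for $\lambda$ the
  formula that agrees with $\lambda_0$ when this defines a linear order, and
  otherwise with $\lambda_0$ evaluated in the complement.
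\end{proof}

Let $\mathcal C$ be the class of graphs on which $\lambda$ defines a linear
order. Substituting $\lambda$ for the order in
Proposition~\ref{prop:ordered}, we obtain the exact expressive power of the
logic on almost all graphs.

\begin{corollary}\label{cor:capture}
  The queries on $\mathcal C$ definable in $\FOS$ are precisely the
  restrictions to $\mathcal C$ of the queries in $\ModL$. In particular,
  $\FOS$ defines on each $n$-vertex graph in $\mathcal C$ a copy of
  $\{0,\dots,n-1\}$ with the graphs of addition and multiplication. For
  admissible $p$, the probability that $G(n,p)\in\mathcal C$ tends to $1$.\qed
\end{corollary}

\subsection{Failure of modular convergence}

\begin{corollary}\label{cor:nolimit}
  Let $S$ be a set of natural numbers whose unary encoding is decidable in
  logspace. There is a quantifier-free formula $\alpha(\bar x,\bar y)$ of
  graphs such that, for every admissible $p$,
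  \[
    \Pr\bigl[M_\alpha u=\one\text{ is solvable in }G(n,p)\bigr]=
    \begin{cases}
      1-o(1)&\text{for }n\in S,\\
      o(1)&\text{for }n\notin S.
    \end{cases}
  \]
  In particular, the probability of some sentence of $\FOS$ converges along no
  infinite arithmetic progression.
\end{corollary}
\begin{proof}
  By Corollary~\ref{cor:capture}, some sentence expresses $|V|\in S$ on
  $\mathcal C$. Apply Theorem~\ref{thm:normal} to it. For the last assertion,
  take $S=\{n\mid\lfloor\log_2n\rfloor\text{ is even}\}$. Both this set and
  its complement contain arbitrarily long intervals.
\end{proof}

Each coefficient of this system depends only on the equalities and adjacencies
among the vertices that index it. Ajtai's theorem concerns the case in which
only the equalities matter.

\begin{corollary}\label{cor:undecidable}
  For admissible $p$, no algorithm separates the sentences of $\FOS$ whose
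  probability tends to $1$ from those whose probability tends to $0$.
\end{corollary}
\begin{proof}
  From a Turing machine we can compute a sentence which says, on
  $\mathcal C$, that the machine halts on empty input within $\log_2|V|$
  steps. Its probability tends to $1$ if the machine halts, and to $0$
  otherwise.
\end{proof}

\subsection{Equicardinality is not expressible}

Finally, we check that these results do not fall under the criterion of
\cite{HHMS}. The statement is in the spirit of the separation of solvability
from rank in \cite{GP}. We deduce it from a lower bound in proof complexity.

For finite sets $Q$ and $Q'$, let $X$ be a $Q'\times Q$ matrix of
indeterminates. The \emph{bijection axioms} are the following polynomials:
each row sum minus $1$, each column sum minus $1$, and each product of two
distinct entries in the same row or column. Beame and Riis \cite{BR} proved
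that their Nullstellensatz degree over $\F$ is unbounded. That is, for every
$e$ there are sets $Q,Q'$ of different sizes, both at least $2$, such that $1$
is not a sum of multiples of the axioms in which each summand has degree at
most $e$. Equivalently, some linear form $E$ on the polynomials of degree at
most $e$ vanishes on all such multiples and satisfies $E(1)=1$.

\begin{proposition}\label{prop:hartig}
  No sentence of $\FOS$ defines the class of graphs having as many isolated as
  non-isolated vertices. Hence $\FOS$ does not express the equicardinality
  quantifier.
\end{proposition}
\begin{proof}
  Suppose that there is such a sentence. By Theorem~\ref{thm:normal}, we may
  take it to be $\slv\,\bar x,\bar y.\,\alpha$, with $\alpha$ quantifier-free
  and both tuples of length $k$. Choose $Q$, $Q'$ and $E$ for $e=2k$. Let $G$
  and $G'$ consist of a clique on a set $P$ of size $|Q|$, together with the
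  isolated vertices $Q$ and $Q'$ respectively. Let $M$ and $M'$ be the
  matrices defined by $\alpha$ in these graphs. Then $Mu=\one$ has a solution
  $u$, while $M'u'=\one$ has none.

  Let $Y$ be the $k$-th Kronecker power of the block diagonal matrix formed by
  the identity on $P$ and by $X$. Write $\equiv$ for equality modulo sums of
  multiples of the axioms of degree at most $2k$. Every row sum and column sum
  of $Y$ is congruent to $1$, and these congruences may be multiplied by an
  entry of $Y$. For $k$-tuples $a,b$ in $G$ and $a',b'$ in $G'$ we thus have
  \[
    (M'Y)_{a'b}\equiv\sum_{a,b'}M'_{a'b'}\,Y_{a'a}Y_{b'b},
    \qquad
    (YM)_{a'b}\equiv\sum_{a,b'}M_{ab}\,Y_{a'a}Y_{b'b}.
  \]
  Moreover, $Y_{a'a}Y_{b'b}\equiv0$ unless $(a,b)\mapsto(a',b')$ is a partial
  bijection preserving membership in $P$. In that case it is a partial
  isomorphism, and $M_{ab}=M'_{a'b'}$. Applying $E$ to the entries of $Y$, we
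  get a matrix $Z$ over $\F$ with $M'Z=ZM$ and $Z\one=\one$. Then $u'=Zu$
  solves $M'u'=\one$, a contradiction.
\end{proof}

\section{Conclusion}

Evaluating sums modulo a prime preserves a modular convergence law on random
graphs, but solving linear equations modulo that prime does not. The
solvability quantifier cannot compare cardinalities in general, and yet on
almost all graphs it yields an order, arithmetic and every query in $\ModL$.

Our proof leaves two boundary cases open. An order is definable only on a
rigid graph, so the bound $\log^3n/n$ cannot be lowered below the rigidity
threshold, which is of order $\log n/n$. We have not treated the range in
between. Also, the unknowns of our systems are indexed by tuples of vertices.
We do not know whether a convergence law holds when the quantifier may be
applied only to matrices indexed by single vertices.

\end{document}
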